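\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\enc}{\mathrm{Enc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal redundancy of non-systematic function-correcting codes\\ for all functions with subexponential image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function-correcting code (FCC) allows a receiver to recover a prescribed function $f$ of a $k$-bit message after $t$ worst-case errors. Ge, Xu, Zhang and Zhang showed that a systematic FCC for the Hamming weight needs $(4+o(1))t$ redundant bits. When the encoder is only required to be injective, the optimal redundancy was known for two-valued functions. We determine the optimal length asymptotically for every function with $2^{o(k)}$ values.
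\begin{enumerate}
\item For every function with $M$ values, the optimal length equals the value of a single-letter convex program, up to an additive $O(t\sqrt{(\log M)/k}+\log M)$. This extends the asymptotic form of Harper's theorem from two sets to many.
\item For the Hamming weight and $\sqrt{k\log k}\ll t=O(k)$, the optimal length is
\[
\max_{\lambda\ge0}\frac{k\ln2+(2t+1)\lambda}{\int_0^1\ln(2\cosh\lambda v)\,dv}+\Theta\Big(t\sqrt{(\log k)/k}\Big).
\]
For $t=o(k)$ the redundancy is therefore $(6/\ln 2+o(1))t^2/k$. The same main term holds for a wide class of functions, and for $t\ge\sqrt k\log^3k$ it is attained by explicit polynomial-time codes.
\item For $\sqrt{k\log k}\ll t\ll k$ we describe the transition between the two models. If the encoder may alter $\gamma t$ message bits on average, the redundancy for the Hamming weight is $4(1-\gamma)t+o(t)$ when $\gamma\le1$, and $\Theta(t^2/k)$ when $\gamma>1$.
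\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Background}
Suppose that a long message is sent through a noisy channel, and that only a short attribute of it has to survive the errors. Lenz, Bitar, Wachter-Zeh and Yaakobi~\cite{LBWY} introduced function-correcting codes for this situation and asked how much redundancy is needed. Their encoders are systematic: check bits are appended to the unchanged message. Most later work keeps this convention, for example on linear functions~\cite{PR}, on larger fields~\cite{LS}, and on the Hamming weight and its distribution~\cite{GXZZ}.

The communication task makes sense without the convention. It is enough that the whole message can be read when there are no errors, and that the attribute can be read when there are at most $t$. Ho~\cite{Ho} and Rajput, Jagatti and Rajan~\cite{RJR} recently showed that systematic encoders can be wasteful for this task. We use the following definition, which covers both models. Here $d_H$ is the Hamming distance.

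\begin{defn}
Let $f$ be a function on $\Z_2^k$ and let $t\ge1$. An \emph{FCC of length $n$} for $f$ is an injective map $\enc:\Z_2^k\to\Z_2^n$ such that
\[
d_H(\enc(u),\enc(u'))\ge 2t+1\quad\text{whenever } f(u)\ne f(u').
\]
Its \emph{redundancy} is $n-k$. It is \emph{systematic} if $\enc(u)$ always begins with $u$. We write $n_f(k,t)$ for the least length of an FCC, $\rho_f(k,t)=n_f(k,t)-k$ for the least redundancy, and $r_f(k,t)$ for the least redundancy of a systematic FCC.
\end{defn}

\begin{ques}\label{q:main}
Given $f$ and $t$, what is $\rho_f(k,t)$, and how does it compare with $r_f(k,t)$?
\end{ques}

For injective $f$ this is the classical open problem on the size of binary codes. FCCs are intended for the opposite case, in which $f(u)$ is much shorter than $u$. That is the case we solve.

\medskip\noindent\textbf{Notations.}
Throughout, $f$ takes $M\ge2$ values, its fibres (the preimages of these values) are $F_1,\dots,F_M$, and $d=2t+1$. We identify $\Z_2$ with $\{-1,1\}$ when convenient, and $\log$ is to base $2$. For $b\in[-1,1]$, let $H(b)$ be the entropy in bits of a $\pm1$ variable with mean $b$, and put $K(b)=(1-H(b))\ln2$. Relative entropy $\KL$ is measured in nats.

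\subsection{Equivalent reformulation}
Call sets $A_1,\dots,A_m\subseteq\{-1,1\}^n$ \emph{$d$-separated} if $d_H(x,y)\ge d$ for all $x\in A_i$ and $y\in A_j$ with $i\ne j$. An FCC of length $n$ exists if and only if there are $d$-separated sets $A_1,\dots,A_M\subseteq\{-1,1\}^n$ with $|A_i|\ge|F_i|$. In one direction take $A_i=\enc(F_i)$, and in the other map each $F_i$ injectively into $A_i$. Thus Question~\ref{q:main} is an isoperimetric problem for $M$ sets in the hypercube.

\subsection{Known results}
Every nonconstant function has $r_f(k,t)\ge2t$~\cite{LBWY}. For the Hamming weight $\wt$, Ge, Xu, Zhang and Zhang proved a lower bound that asymptotically matches the upper bound of~\cite{LBWY}.

\begin{theorem}[\cite{GXZZ,LBWY}]
If $k>t$ and $t\to\infty$, then $r_{\wt}(k,t)=(4+o(1))t$.
\end{theorem}

They obtained the same leading term for the weight distribution function $\Delta_T(u)=\lfloor\wt(u)/T\rfloor$ with $T=o(t)$.

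Without the systematic constraint, two cases have been settled. Ho~\cite{Ho} reduced the problem for linear functions and linear encoders to that of shortest linear codes; such encoders still need $2t$ redundant bits. Rajput, Jagatti and Rajan~\cite{RJR} solved the case $M=2$ exactly by means of Harper's theorem~\cite{Harper}.

Separated families also occur in unequal error protection, where Bassalygo, Zinov'ev, Zyablov, Pinsker and Poltyrev~\cite{BZZPP} gave upper and lower bounds on the rates; see also~\cite{BL}. In isoperimetry, the exact exponents for two sets are known in general product spaces (see~\cite{Yu} and its references), and there are spectral bounds for several sets~\cite{GH}. As far as we know, the exact exponent for three or more separated sets in the hypercube has not been determined before.

\section{Our contributions}

\subsection{Arbitrary functions}
\begin{defn}\label{def:N}
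For $x>0$, call a real number $N>0$ \emph{feasible} if there is a random vector $(B_1,\dots,B_M)\in[-1,1]^M$ with
\begin{equation}\label{eq:program}
N\,\E H(B_i)\ge\log|F_i|\quad\text{for all }i,\qquad \frac N2\,\E|B_i-B_j|\ge x\quad\text{for all }i\ne j.
\end{equation}
Let $N_f(x)$ be the infimum of the feasible numbers.
\end{defn}

The constraints are linear in the measure $N\cdot\mathrm{Law}(B)$, so this is a convex program. By Carath\'eodory's theorem, $O(M^2)$ atoms suffice, whatever $k$ and $t$ are. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $k,t\ge1$ and every function $f$ on $\Z_2^k$ with $M\ge2$ values,
\[
N_f(d)\le n_f(k,t)\le N_f(d)+C\Big(t\sqrt{\tfrac{\log M}{k}}+\log M\Big).
\]
\end{theorem}

Since $n_f(k,t)\ge\max\{k,d\}$, we get $n_f(k,t)=(1+o(1))N_f(d)$ whenever $M=2^{o(k)}$, uniformly in $t$.

\subsection{Hamming weight, weight distribution and balanced functions}
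For these functions the program can be solved. For $m\ge2$ let $V_m$ be uniform on the $m$ equally spaced points $-1,-1+\frac2{m-1},\dots,1$, and let $V_\infty$ be uniform on $[-1,1]$. Define
\[
\Lambda_m(\lambda)=\E\ln(2\cosh\lambda V_m),\qquad L_m(k,x)=\sup_{\lambda\ge0}\frac{k\ln2+\lambda x}{\Lambda_m(\lambda)}.
\]

\begin{theorem}\label{thm:closed}
Every $f$ satisfies $N_f(x)\le\min\{L_M(k,x),L_\infty(k,x)\}$. If $f$ has $m\ge2$ fibres of size at least $2^{k-a}$, then $N_f(x)\ge L_m(k,x)-a$.
\end{theorem}

We state the consequences in the range
\begin{equation}\label{eq:range}
k\to\infty,\qquad t=O(k),\qquad t/\sqrt{k\log M}\to\infty,
\end{equation}
where implied constants may depend on the bound for $t/k$. Call $f$ \emph{balanced} if every fibre has size at least $2^k/M^2$. Every nonzero linear function is balanced.

\begin{cor}\label{cor:first}
Assume \eqref{eq:range}.
\begin{enumerate}
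\item[\textup{(1)}] If $f$ is balanced, then $\rho_f(k,t)=(1+o(1))(L_M(k,d)-k)$. For $t=o(k)$ this is
\[
(1+o(1))\,\frac{6}{\ln2}\cdot\frac{M-1}{M+1}\cdot\frac{t^2}{k}.
\]
\item[\textup{(2)}] If $\max_i|F_i|=o(2^k)$, as for $f=\wt$, then $\rho_f(k,t)=(1+o(1))(L_\infty(k,d)-k)$. For $t=o(k)$ this is $(6/\ln2+o(1))t^2/k$. The same holds for $f=\Delta_T$ if $T+\sqrt{k\log k}=o(t)$.
\end{enumerate}
\end{cor}

For example, suppose that the Hamming weight has to survive errors in one eighth of all positions. The best rate $k/n$ of a systematic FCC tends to $1/2$. Harper's theorem bounds the rate of any FCC by about $0.954$. By Corollary~\ref{cor:first}, the optimal rate tends to $\inf_\lambda(\Lambda_\infty(\lambda)-\lambda/4)/\ln2\approx0.856$.

We also find the order of the second term. In particular, the term $t\sqrt{(\log M)/k}$ in Theorem~\ref{thm:main} is necessary.

\begin{theorem}\label{thm:second}
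Assume \eqref{eq:range}. If $f=\wt$, or if $f$ is balanced and $M\ge k$, then
\[
n_f(k,t)-L_\infty(k,d)=\Theta\Big(t\sqrt{\tfrac{\log M}{k}}\Big).
\]
\end{theorem}

The first term can be attained efficiently.

\begin{theorem}\label{thm:explicit}
Let $M\le k^{O(1)}$ and $\sqrt k\log^3k\le t=O(k)$. There is an explicit FCC for $f$ with redundancy $(1+o(1))(L_\infty(k,d)-k)$. Encoding, given $u$ and the index of its fibre, and decoding both take time polynomial in $k$.
\end{theorem}

\subsection{Nearly systematic codes}
Systematic codes are useful because the data can be read in place. This advantage can largely be kept. The \emph{distortion} of an FCC is the average, over all $u$, of the distance between $u$ and the first $k$ bits of $\enc(u)$. Let $r_f(k,t;\Delta)$ be the least redundancy of an FCC with distortion at most $\Delta$. Thus $r_f(k,t;0)=r_f(k,t)$ and $r_f(k,t;k)=\rho_f(k,t)$.

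\begin{theorem}\label{thm:near}
Assume \eqref{eq:range}, $t=o(k)$ and $\max_i|F_i|=o(2^k)$. For fixed $\gamma\ge0$,
\[
r_f(k,t;\gamma t)=\begin{cases}4(1-\gamma)t+o(t),&0\le\gamma\le1,\\ \Theta(t^2/k),&1<\gamma\le3/2,\\ (6/\ln2+o(1))\,t^2/k,&\gamma>3/2.\end{cases}
\]
\end{theorem}

The case $\gamma=0$ shows that, in this range, the systematic redundancy $(4+o(1))t$ found in~\cite{GXZZ} holds for every function none of whose values is taken by a constant fraction of the messages.

\medskip\noindent\textbf{Structure of this paper.}
Section~\ref{sec:lower} contains some basic estimates and the lower bounds in Theorems~\ref{thm:main}, \ref{thm:closed} and~\ref{thm:second}. Section~\ref{sec:upper} gives the constructions and completes all the proofs. Section~\ref{sec:end} lists the cases that remain open.

\section{Lower bounds on redundancy}\label{sec:lower}

\subsection{Basics}
We have $K'=\artanh$ and $K(b)=\sum_{l\ge1}b^{2l}/(2l(2l-1))$. Hence
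\begin{equation}\label{eq:K}
b^2/2\le K(b)\le b^2,\qquad K(\theta b)\le\theta^2K(b)\quad(0\le\theta\le1).
\end{equation}
The functions $K$ and $\ln\cosh$ are convex conjugates, so
\begin{equation}\label{eq:gibbs}
yb+H(b)\ln2\le\ln(2\cosh y),\quad\text{with equality if }b=\tanh y.
\end{equation}
If $X\in\{-1,1\}$ has mean $b$, then
\begin{equation}\label{eq:var}
\E\ln(1+bX)=K(b),\qquad \mathrm{Var}\ln(1+bX)\le b^2\le2K(b).
\end{equation}
Indeed, the variance is $0$ for $|b|=1$, and for $b=\tanh y$ it equals $y^2/\cosh^2y\le\tanh^2y$. We will also use the standard estimate
\begin{equation}\label{eq:binom}
\binom kw\ge\frac{2^{kH(2w/k-1)}}{k+1}\ge\frac{2^ke^{-(2w-k)^2/k}}{k+1}.
\end{equation}

Let $V,V'$ be either two draws without replacement from the support of $V_m$, or two independent copies of $V_\infty$. In both cases $\E[\sgn(V-V')\mid V]=V$. Therefore every nondecreasing function $\phi$ satisfies
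\begin{equation}\label{eq:gini}
\tfrac12\E|\phi(V)-\phi(V')|=\E[\phi(V)\sgn(V-V')]=\E[V\phi(V)].
\end{equation}
Put $\sigma_m^2=\E V_m^2$, so that $\sigma_m^2=\frac{m+1}{3(m-1)}$ and $\sigma_\infty^2=\frac13$. Also put
\[
R_m(\lambda)=\frac{\E[V_m\tanh\lambda V_m]}{\E H(\tanh\lambda V_m)}.
\]
This function is continuous and increasing on $[0,\infty)$, and $R_m(0)=0$.

\begin{lemma}\label{lem:L}
Let $k,x>0$.
\begin{enumerate}
\item[\textup{(1)}] Uniformly in $m$, the difference $L_m(k,x)-k$ is $\Omega(x^2/k)$ if $x=O(k)$, and it is $(1+o(1))\frac{x^2}{2\sigma_m^2k\ln2}$ if $x=o(k)$.
\item[\textup{(2)}] We have $k\le L_\infty(k,x)\le k+\min\{2x,6x^2/k\}$. If $y\ge x$, then $L_\infty(k,y)-L_\infty(k,x)\le24y(y-x)/k$.
\item[\textup{(3)}] For finite $m$ we have $L_m(k,x)\ge L_\infty(k,\frac{m-1}{m}x)$.
\item[\textup{(4)}] If $R_m(\lambda)=x/k$, then $\lambda$ attains the supremum defining $L=L_m(k,x)$, and
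\[
L\,\E H(\tanh\lambda V_m)=k,\qquad L\,\E[V_m\tanh\lambda V_m]=x.
\]
For $m=\infty$ such a $\lambda$ always exists, and $\lambda=O(x/k)$ if $x=O(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $L_m(k,x)-k=\sup_\lambda(\lambda x-k\,\E\ln\cosh\lambda V_m)/\Lambda_m(\lambda)$. For $|v|\le1$,
\[
v^2\ln\cosh\lambda\le\ln\cosh\lambda v\le\lambda^2v^2/2,
\]
where the first inequality follows by integrating $v\tanh\lambda v\ge v^2\tanh\lambda$ over $\lambda$. Put $z=x/(\sigma_m^2k)$. Taking $\lambda=z$ for the lower bound, and using $\Lambda_m\ge\ln2$ and \eqref{eq:gibbs} for the upper bound, we get
\[
\frac{\sigma_m^2kz^2/2}{\ln2+\sigma_m^2z^2/2}\le L_m(k,x)-k\le\frac{\sigma_m^2k\,K(z)}{\ln2}.
\]
The upper bound requires $z\le1$. Since $K(z)\sim z^2/2$ as $z\to0$, part (1) follows.

(2) The bound $k+2x$ follows from $\Lambda_\infty(\lambda)\ge\max\{\ln2,\lambda/2\}$. The bound $k+6x^2/k$ follows from the last display if $x\le k/3$, and from $2x\le6x^2/k$ otherwise. Finally, $L_\infty(k,\cdot)$ is convex, so its slope on $[x,y]$ is at most $(L_\infty(k,2y)-L_\infty(k,y))/y\le24y/k$.

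(3) The variable $\frac{m-1}mV_m$ is uniform on the midpoints of the $m$ equal subintervals of $[-1,1]$. Jensen's inequality gives $\Lambda_m(\frac{m-1}m\lambda)\le\Lambda_\infty(\lambda)$, which proves (3).

(4) Put $B=\tanh\lambda V_m$ and $N=k/\E H(B)$, so that $N\E[V_mB]=x$. By \eqref{eq:gibbs}, $N\Lambda_m(\lambda')\ge k\ln2+\lambda'x$ for every $\lambda'$, with equality at $\lambda'=\lambda$. Hence $N=L$ and $\lambda$ is a maximizer. Since $R_\infty(\lambda)\to\infty$ as $\lambda\to\infty$, a solution exists for $m=\infty$, and it is bounded when $x/k$ is. The inequality $R_\infty(\lambda)\ge\frac13\tanh\lambda$ then gives $\lambda=O(x/k)$.
\end{proof}

\subsection{A simultaneous coupling: lower bounds in Theorems~\ref{thm:main} and~\ref{thm:closed}}
We use the coordinate-by-coordinate coupling of Marton~\cite{Marton}. For bits, one source of randomness couples any number of distributions so that every pair is coupled optimally. This lets us treat all the sets at once.

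Let $A_1,\dots,A_M\subseteq\{-1,1\}^n$ be $d$-separated, with $|A_i|\ge|F_i|$. Let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$. We build random words $X_1,\dots,X_M$ from left to right. Let $b_{i,s}$ be the average of $x_s$ over the words $x\in A_i$ that begin with $X_{i,1},\dots,X_{i,s-1}$. Set $X_{i,s}=1$ if $U_s<b_{i,s}$, and $X_{i,s}=-1$ otherwise.

Then $X_i$ is uniform on $A_i$. Given $U_1,\dots,U_{s-1}$, the bits $X_{i,s}$ and $X_{j,s}$ differ with probability $|b_{i,s}-b_{j,s}|/2$. The chain rule for entropy and the separation give
\[
\sum_{s=1}^n\E H(b_{i,s})=\log|A_i|,\qquad \frac12\sum_{s=1}^n\E|b_{i,s}-b_{j,s}|=\E\, d_H(X_i,X_j)\ge d\quad(i\neq j).
\]
Take $B_i=b_{i,S}$, where $S$ is an independent uniform coordinate. Then \eqref{eq:program} holds with $N=n$ and $x=d$. Hence $n_f(k,t)\ge N_f(d)$.

For Theorem~\ref{thm:closed}, suppose that $N$ and $B$ satisfy \eqref{eq:program}, and that $|F_i|\ge2^{k-a}$ for $i\le m$. Let $B_{(1)}\le\dots\le B_{(m)}$ be $B_1,\dots,B_m$ in increasing order, and let $v_1<\dots<v_m$ be the support of $V_m$. By \eqref{eq:gini} and \eqref{eq:gibbs}, every outcome of $B$ satisfies
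\[
\frac{\lambda}{\binom m2}\sum_{i<j\le m}\frac{|B_i-B_j|}2+\frac{\ln2}m\sum_{i\le m}H(B_i)=\frac1m\sum_{i\le m}\big(\lambda v_iB_{(i)}+H(B_{(i)})\ln2\big)\le\Lambda_m(\lambda).
\]
Taking expectations gives $\lambda x+(k-a)\ln2\le N\Lambda_m(\lambda)$ for all $\lambda\ge0$. Since $\Lambda_m\ge\ln2$, we conclude that $N\ge L_m(k,x)-a$.\qed

\medskip
Together with $\Lambda_m(\lambda)\le\ln2+\sigma_m^2\lambda^2/2$, the same two steps show that any $m$ sets that are $d$-separated satisfy
\[
\Big(\prod_{i=1}^m|A_i|\Big)^{1/m}\le2^n\exp\Big(-\frac{3(m-1)}{2(m+1)}\cdot\frac{d^2}n\Big).
\]

\subsection{The second term: lower bound in Theorem~\ref{thm:second}}
When there are many sets, we gain more by a packing argument in $\mathbb R^n$. We show that a Euclidean neighbourhood of each set is large for a suitable product measure. Blichfeldt's argument~\cite{Blich}, which also underlies the Elias--Bassalygo bound, then limits the overlap of these neighbourhoods.

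\begin{lemma}\label{lem:packing}
Let $\lambda>0$, $\beta=\tanh\lambda$, $0\le\theta\le1-\beta$ and $G=\Lambda_\infty(\lambda)-\ln2$. Let $A_1,\dots,A_m\subseteq\{-1,1\}^n$ be $d$-separated, with $|A_i|\ge2^ne^{-D}$ for all $i$. If
\begin{equation}\label{eq:hyp}
\lambda d\ge nG+(1-\theta)D+3\sqrt D+3\lambda\sqrt n,
\end{equation}
then $m\le\frac{4d}{\sqrt n}\exp\big(\frac{2\theta^2D}{1-\beta}\big)$.
\end{lemma}

\begin{proof}
Let $g(w)=\lambda^{-1}\artanh w$ for $|w|\le\beta$, and $g(w)=\sgn w$ otherwise. Let $W$ be uniform on $[-1,1]$, and let $\mu$ be the law of $g(W)$. It has an atom of mass $(1-\beta)/2$ at each of $\pm1$.

\begin{claim}\label{cl:letter}
For every $b\in[-1,1]$ there is a random pair $(X,Y)\in\{-1,1\}\times[-1,1]$ with
\[
\E X=b,\qquad\frac\lambda2\E(X-Y)^2\le G+(1-\theta)K(b),\qquad\KL(\mathrm{Law}(Y)\,\|\,\mu)\le\frac{\theta^2K(b)}{1-\beta}.
\]
\end{claim}

\begin{poc}
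By symmetry assume $b\ge0$. For $0\le\tau\le1$ let $c(\tau)=\frac12\E(\sgn(W+\tau)-g(W))^2$. Differentiating gives $c'(\tau)=g(\tau)\le K'(\tau)/\lambda$. Since $\Pr(|g(W)|\le v)=\tanh\lambda v$ for $0\le v<1$, we also have
\[
c(0)=\tfrac12\E(1-|g(W)|)^2=\int_0^1(1-v)\tanh(\lambda v)\,dv=\frac1\lambda\int_0^1\ln\cosh(\lambda v)\,dv=\frac G\lambda.
\]
Thus $\lambda c(\tau)\le G+K(\tau)$. Take $\tau=(1-\theta)b$, so that $K(\tau)\le(1-\theta)K(b)$.

The pair $(\sgn(W+\tau),g(W))$ equals $(-1,-1)$ with probability $(1-\max\{\tau,\beta\})/2\ge\theta b/2$. Move mass $\theta b/2$ from $(-1,-1)$ to $(1,1)$, and let $(X,Y)$ have the resulting law. The mean of the first coordinate becomes $\tau+\theta b=b$, and the mean square difference does not change. The law of $Y$ differs from $\mu$ only at the two atoms, which now have masses $(1-\beta\pm\theta b)/2$. Its relative entropy is therefore $(1-\beta)K(\frac{\theta b}{1-\beta})$, and \eqref{eq:K} gives the stated bound.
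\end{poc}

Fix $i$, and let $D_i=\ln(2^n/|A_i|)\le D$. Generate pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ in turn. At step $s$ use Claim~\ref{cl:letter} with $b=b_s$, the average of $x_s$ over the words of $A_i$ that begin with $X_1,\dots,X_{s-1}$. Then the word $X$ is uniform on $A_i$, so $\sum_s\ln(1+b_sX_s)=D_i$ almost surely. In particular $\sum_s\E K(b_s)=D_i$. By the chain rule and the convexity of relative entropy, the law $Q$ of the vector $Y$ satisfies
\begin{equation}\label{eq:KL}
\KL(Q\,\|\,\mu^n)\le\theta^2D/(1-\beta).
\end{equation}

By \eqref{eq:var}, $D_i-\sum_sK(b_s)$ is a sum of martingale differences with variance at most $2D$. Hence $\sum_sK(b_s)\le D+3\sqrt D$ except with probability at most $2/9$. Each $\frac12(X_s-Y_s)^2$ lies in $[0,2]$. So the sum of these terms exceeds the sum of their conditional means by more than $2\sqrt n$ with probability at most $1/4$. With probability at least $1/2$ we therefore have, by \eqref{eq:hyp},
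\[
\tfrac12\|X-Y\|_2^2\le\lambda^{-1}\big(nG+(1-\theta)D+3\sqrt D\big)+2\sqrt n\le d-\sqrt n.
\]
Let $S_i$ be the set of $y\in\mathbb R^n$ such that $\frac12\|x-y\|_2^2\le d-\sqrt n$ for some $x\in A_i$. We have shown that $Q(S_i)\ge1/2$. Data processing gives $\KL(Q\|\mu^n)\ge Q(S_i)\ln(1/\mu^n(S_i))-\ln2$. By \eqref{eq:KL},
\[
\mu^n(S_i)\ge\tfrac14\exp\big(-2\theta^2D/(1-\beta)\big).
\]

Finally, suppose that $y$ lies in $p\ge1$ of the sets $S_i$, with corresponding words $x^1,\dots,x^p$. Then
\[
4d\binom p2\le\sum_{i<j}\|x^i-x^j\|_2^2\le p\sum_i\|x^i-y\|_2^2\le2p^2(d-\sqrt n),
\]
so $p\le d/\sqrt n$. Hence $\sum_i\mu^n(S_i)\le d/\sqrt n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:second}]
Put $\eta=t\sqrt{(\log M)/k}$, $n=n_f(k,t)$ and $L=L_\infty(k,d)$. By \eqref{eq:range}, $\log M=o(\eta)$ and $\eta=o(t^2/k)$. In both cases of the theorem $M\ge k$, so $t/\sqrt k=o(\eta)$.

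Let $m=\lceil M^{1/10}t/\sqrt k\rceil$. There are $m$ fibres of size at least $2^{k-a}$, for some $a=o(\eta)$. For balanced $f$ this holds with $a=2\log M$, because $m\le M$ for large $k$. For $f=\wt$ we have $m=O(k^{3/5})$, and we take the $m$ weights nearest to $k/2$. Then \eqref{eq:binom} gives $a=O(\log k+t^2k^{-9/5})=o(\eta)$.

We may assume $n\le L+\eta$. Put $D=(n-k+a)\ln2$. We already know that $n\ge L_2(k,d)-a$, so Lemma~\ref{lem:L} gives $D=\Theta(t^2/k)$ and $n=\Theta(k)$. Let $\lambda=O(t/k)$ be the maximizer for $L$ from Lemma~\ref{lem:L}(4). Then $\Lambda_\infty(\lambda)$ and $1-\beta$ are both $\Theta(1)$. Choose
\[
\theta=\sqrt{\frac{(1-\beta)\ln M}{40D}},
\]
so that $\theta=o(1)$ and $\theta D=\Theta(\eta)$.

Apply Lemma~\ref{lem:packing} to the images of the $m$ fibres under an optimal FCC. Its conclusion would read $m\le4dM^{1/20}/\sqrt n$, which is false for large $k$. So \eqref{eq:hyp} fails, that is,
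\[
n\Lambda_\infty(\lambda)>\lambda d+(k-a)\ln2+\theta D-3\sqrt D-3\lambda\sqrt n=L\Lambda_\infty(\lambda)+\theta D-o(\eta).
\]
Thus $n-L=\Omega(\eta)$.
\end{proof}

\section{Upper bounds on redundancy via constructions}\label{sec:upper}

\subsection{General framework via pairwise tests: Proof of Theorem~\ref{thm:main}}
We give each function value a product distribution, as in superposition coding~\cite{Cover72,BZZPP}. Two sets of typical words can be much closer than two random typical words are. We therefore keep only the words that pass one linear test against each competing value. Tests against each competitor also appear in the decoder of Csisz\'ar and Narayan~\cite{CN}.

We will need Marton's inequality~\cite{Marton}: if $P$ is a product measure on $\{-1,1\}^n$ and $P(A)>0$, then $P$ and $P(\cdot\mid A)$ have a coupling with expected Hamming distance at most $\sqrt{\frac n2\ln(1/P(A))}$.

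\begin{lemma}\label{lem:build}
Let $B$ be a random vector in $[-1,1]^M$ and let $n\ge1$. There are sets $A_1,\dots,A_M\subseteq\{-1,1\}^n$ and probability measures $\nu_i$ on $A_i$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Every atom of $\nu_i$ has mass at most $2^{1-n\E H(B_i)}$. In particular, $|A_i|\ge2^{n\E H(B_i)-1}$.
\item[\textup{(b)}] If $x\in A_i$, $y\in A_j$ and $i\ne j$, then $d_H(x,y)\ge\frac n2\E|B_i-B_j|-10\sqrt{n\ln M}$.
\item[\textup{(c)}] The measure $\nu_i$ and the uniform measure on $\{-1,1\}^n$ have a coupling with expected distance at most $\frac n2\E|B_i|+3\sqrt{n\ln M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=2\sqrt{\ln M}>\sqrt2$ and $D_i=n\E K(B_i)$. Take independent copies $(b_{1,s},\dots,b_{M,s})$ of $B$ for $s=1,\dots,n$, and let $\widehat D_i=\sum_sK(b_{i,s})$. Consider the conditions
\begin{gather*}
\widehat D_i^{1/2}\le D_i^{1/2}+\alpha,\qquad \frac12\sum_s|b_{i,s}|\le\frac n2\E|B_i|+\alpha\sqrt n,\\
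\frac12\sum_s|b_{i,s}-b_{j,s}|\ge\frac n2\E|B_i-B_j|-\alpha\sqrt n.
\end{gather*}
Each fails with probability at most $e^{-\alpha^2}=M^{-4}$. For the first, use Bernstein's inequality $\Pr(\widehat D_i\ge D_i+z)\le\exp(-z^2/(2D_i+2z/3))$ with $z=2\alpha\sqrt{D_i}+\alpha^2$. For the other two, use Hoeffding's inequality. There are $2M+\binom M2<M^4$ conditions, so we may fix an outcome that satisfies all of them.

Next we shrink the biases slightly. Put $\theta_i=2\alpha/\max\{2\alpha,\widehat D_i^{1/2}\}$, $a_{i,s}=(1-\theta_i)b_{i,s}$ and $D_i'=\sum_sK(a_{i,s})$. By \eqref{eq:K}, either $D_i'=0$ or $\sqrt{D_i'}\le\widehat D_i^{1/2}-2\alpha\le\sqrt{D_i}-\alpha$. In both cases
\begin{equation}\label{eq:slack}
D_i'+2\sqrt{2D_i'}\le D_i.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:K},
\begin{equation}\label{eq:shrink}
\frac12\sum_s|a_{i,s}-b_{i,s}|\le\frac{\theta_i}2\sqrt{2n\widehat D_i}\le\alpha\sqrt{2n}.
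\end{equation}

Let $P_i$ be the product measure with means $a_{i,1},\dots,a_{i,n}$. Let $A_i$ consist of the words $x$ such that $P_i(x)\le2^{-n}e^{D_i}$ and
\begin{equation}\label{eq:test}
\sum_s\sgn(a_{i,s}-a_{j,s})\,(x_s-a_{i,s})\ge-\alpha\sqrt n\quad\text{for every }j\ne i.
\end{equation}
Under $P_i$, the variable $\ln(2^nP_i(x))$ has mean $D_i'$ and variance at most $2D_i'$, by \eqref{eq:var}. By \eqref{eq:slack} and Chebyshev's inequality, the first requirement fails with probability at most $1/4$. By Hoeffding's inequality, \eqref{eq:test} fails with probability at most $(M-1)e^{-\alpha^2/2}=(M-1)/M^2\le1/4$. So $P_i(A_i)\ge1/2$, and $\nu_i=P_i(\cdot\mid A_i)$ satisfies (a).

For $x\in A_i$ and $y\in A_j$, adding the two relevant instances of \eqref{eq:test} gives
\[
2d_H(x,y)\ge\sum_s\sgn(a_{i,s}-a_{j,s})(x_s-y_s)\ge\sum_s|a_{i,s}-a_{j,s}|-2\alpha\sqrt n.
\]
With \eqref{eq:shrink}, this yields $d_H(x,y)\ge\frac n2\E|B_i-B_j|-(2+2\sqrt2)\alpha\sqrt n$, which implies (b).

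For (c), couple the uniform measure with $P_i$ coordinatewise, at expected distance $\frac12\sum_s|a_{i,s}|\le\frac12\sum_s|b_{i,s}|$. Then couple $P_i$ with $\nu_i$ by Marton's inequality, at expected distance at most $\sqrt{n\ln M}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:closed}]
Let $m\in\{M,\infty\}$. If $m=M$, let $(W_1,\dots,W_M)$ be a uniformly random ordering of the support of $V_M$. If $m=\infty$, let the $W_i$ be independent copies of $V_\infty$. Put $B_i=\tanh\lambda W_i$. By \eqref{eq:gini},
\[
\tfrac12\E|B_i-B_j|=\E[V_m\tanh\lambda V_m]\quad(i\ne j).
\]
If $R_m(\lambda)=x/k$ for some $\lambda$, then Lemma~\ref{lem:L}(4) shows that $L_m(k,x)$ is feasible, since $|F_i|\le2^k$. Otherwise $R_m(\lambda)<x/k$ for all $\lambda$, and then $x/\E[V_m\tanh\lambda V_m]$ is feasible for every $\lambda>0$. As $\lambda\to\infty$ this tends to $x/\E|V_m|$. The ratio defining $L_m(k,x)$ has the same limit, so again $N_f(x)\le L_m(k,x)$.
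\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The function $N_f$ is convex, because the constraints \eqref{eq:program} are linear in $x$ and $N\cdot\mathrm{Law}(B)$. The largest fibre, Theorem~\ref{thm:closed} and Lemma~\ref{lem:L}(2) give
\begin{equation}\label{eq:Nbounds}
k-\log M\le N_f(x)\le k+\min\{2x,6x^2/k\}.
\end{equation}
Put $z=210\sqrt{(k+d)\ln M}$, $d'=d+z$ and $n=\lfloor N_f(d')\rfloor+1$. Since $\ln M\le k$, we have $n\le k+2d'+1\le422(k+d)$. Hence $10\sqrt{n\ln M}\le z$.

The number $n$ is feasible for $x=d'$. So Lemma~\ref{lem:build} gives $d$-separated sets with $|A_i|\ge|F_i|/2$. Appending one unconstrained bit doubles their sizes, and therefore $n_f(k,t)\le N_f(d')+2$. By convexity and \eqref{eq:Nbounds},
\[
N_f(d')-N_f(d)\le\frac z{d'}\big(N_f(2d')-N_f(d')\big)\le\min\{4z,\,24zd'/k\}+\log M.
\]
If $d\le k$, then $zd'/k=O(t\sqrt{(\log M)/k}+\log M)$. If $d>k$, then $z=O(\sqrt{d\log M})=O(t\sqrt{(\log M)/k})$. This proves the theorem.
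\end{proof}

The upper bound in Theorem~\ref{thm:second} follows from Theorems~\ref{thm:main} and~\ref{thm:closed}, since $\log M=o(t\sqrt{(\log M)/k})$ under \eqref{eq:range}.

\begin{proof}[Proof of Corollary~\ref{cor:first}]
Under \eqref{eq:range}, the error term in Theorem~\ref{thm:main} is $o(t^2/k)$, while $L_m(k,d)-k=\Omega(t^2/k)$. Part (1) follows from Theorem~\ref{thm:closed} with $m=M$ and $a=2\log M$.

For (2), parts (2) and (3) of Lemma~\ref{lem:L} give $L_m(k,d)\ge L_\infty(k,d)-24d^2/(mk)$. So it suffices to find $m\to\infty$ fibres of size $2^{k-o(t^2/k)}$. The fibres of size at least $2^k/(2M)$ cover at least half of $\Z_2^k$. If $\max_i|F_i|=o(2^k)$, their number tends to infinity. For $\Delta_T$, choose $m\to\infty$ with $mT=o(t)$. The weights $\lfloor k/2\rfloor+jT$ with $0\le j<m$ give distinct function values, and \eqref{eq:binom} shows that the fibres are large enough.

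The formulas for $t=o(k)$ follow from Lemma~\ref{lem:L}(1).
\end{proof}

\subsection{Explicit codes: Proof of Theorem~\ref{thm:explicit}}
We replace the product measures by blocks of fixed weight, and the random biases by a Reed--Solomon code.

Choose a prime $q=\Theta(\log k)$, and put $c=\lceil\log M/\log q\rceil=O(q/\log q)$. Assign to the function values distinct polynomials $g_1,\dots,g_M$ over $\mathbb F_q$ of degree less than $c$. Put $d'=(1+(\log q)^{-1/2})d$ and $L'=L_\infty(k,d')$. Let $\lambda=O(d/k)$ be the maximizer for $L'$ from Lemma~\ref{lem:L}(4).

Split $[-1,1]$ into $q$ equal intervals, indexed by $j\in\mathbb F_q$, and let $b_j$ be the average of $\tanh\lambda v$ over interval $j$. By the concavity of $H$, \eqref{eq:gini} and Lemma~\ref{lem:L}(4),
\begin{equation}\label{eq:disc}
\frac1q\sum_jH(b_j)\ge\frac k{L'},\qquad\frac1{q^2}\sum_{j,j'}\frac{|b_j-b_{j'}|}2\ge\frac{d'}{L'}-\frac\lambda{q^2}.
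\end{equation}
For the second inequality, note that $\tanh$ is monotone. Averaging therefore loses only the contribution to \eqref{eq:gini} of pairs $V,V'$ in the same interval, and this is at most $\lambda/q^2$.

Let $\ell$ be the least even integer with $\ell q^3\ge L'$. Let $w_j$ be $\ell(1+b_j)/2$, rounded to an integer in the direction of $\ell/2$. Our words consist of $q^3$ blocks of length $\ell$, indexed by $(x,y,z)\in\mathbb F_q^3$. Let $A_i$ be the set of words in which every block $(x,y,z)$ has weight $w_{yg_i(x)+z}$. We call this list of block weights the \emph{profile} of $i$.

\emph{Size.} For each $i$, every index $j$ occurs in exactly $q^2$ blocks. Rounding does not decrease entropy, so \eqref{eq:binom} and \eqref{eq:disc} give $|A_i|\ge2^k(\ell+1)^{-q^3}$. After we append $q^3\lceil\log(\ell+1)\rceil$ unconstrained bits, each set has at least $2^k$ words. By Lemma~\ref{lem:L}(2), the total length is $L'+O(\log^4k)=L_\infty(k,d)+o(t^2/k)$.

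\emph{Distance.} Let $i\ne i'$. At least $q-c$ values of $x$ satisfy $g_i(x)\ne g_{i'}(x)$. For each of them, $(y,z)\mapsto(yg_i(x)+z,\,yg_{i'}(x)+z)$ is a bijection of $\mathbb F_q^2$. By \eqref{eq:disc}, the $\ell_1$-distance between the two profiles is at least
\[
(1-c/q)(d'-\lambda L'/q^2)-2q^3.
\]
Since $\lambda L'=O(d)$, this is at least $d$ for large $k$.

\emph{Algorithms.} Encode $u\in F_i$ as the word of rank $u$ in the $i$th set, by enumerative coding~\cite{Cover73}. In the absence of errors, ranking recovers $u$. One error changes the list of block weights by at most $1$ in $\ell_1$-distance. So after at most $t$ errors the nearest of the $M$ profiles is the correct one. The real parameters are needed only to precision $k^{-3}$, and the resulting errors are absorbed by one more unconstrained bit and the slack in the distance. All steps take polynomial time.\qed

\subsection{Codes with small distortion: Proof of Theorem~\ref{thm:near}}
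Put $\pi_i=|F_i|/2^k$. By Marton's inequality there is a joint distribution of $u,u_1,\dots,u_M$ in which $u$ is uniform on $\Z_2^k$, each $u_i$ is uniform on $F_i$, and
\begin{equation}\label{eq:close}
\sum_i\pi_i\,\E\,d_H(u,u_i)\le\sum_i\pi_i\sqrt{\tfrac k2\ln(1/\pi_i)}\le\sqrt{k\ln M}=o(t).
\end{equation}

\emph{Lower bounds.} For $\gamma>1$ they follow from Corollary~\ref{cor:first}(2). For $\gamma\le1$, consider an FCC with redundancy $r$ and distortion at most $\gamma t$. Choose indices $I,J$ with law $\pi$, independently of each other and of $u,u_1,\dots,u_M$. Then $u_I$ and $u_J$ are uniform on $\Z_2^k$, and $\Pr(I\ne J)=1-o(1)$.

By \eqref{eq:close} and the triangle inequality, the first $k$ bits of $\enc(u_I)$ and $\enc(u_J)$ differ in at most $2\gamma t+o(t)$ places on average. Given $u_1,\dots,u_M$, the two codewords are independent and identically distributed. So each of the last $r$ bits differs with probability at most $1/2$. Hence $(1-o(1))d\le2\gamma t+r/2+o(t)$, that is, $r\ge4(1-\gamma)t-o(t)$.

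\emph{Upper bounds.} We alter a few message bits in an invertible way, in the spirit of reversible data hiding~\cite{KW}.

\begin{claim}\label{cl:match}
Let $B_1,\dots,B_M\in[-1,1]$ be independent and identically distributed. There is an injective encoding with redundancy at most $k\E K(B_1)/\ln2+2$ and distortion at most $\frac k2\E|B_1|+4\sqrt{k\ln M}$, in which different fibres are mapped to sets at distance at least $\frac k2\E|B_1-B_2|-10\sqrt{k\ln M}$.
\end{claim}

\begin{poc}
Apply Lemma~\ref{lem:build} with $n=k$, and put $r=\lceil k\E K(B_1)/\ln2\rceil+1$. Let $\nu_i'$ be the product of $\nu_i$ and the uniform measure on $r$ bits. By (a), its atoms have mass at most $2^{-k}\le1/|F_i|$. By (c), we can couple $u_i$ with a word of law $\nu_i'$ so that the expected distance on the first $k$ coordinates is at most
\[
\E\,d_H(u,u_i)+\tfrac k2\E|B_1|+3\sqrt{k\ln M}.
\]
Multiplied by $|F_i|$, this coupling is a fractional matching between $F_i$ and $A_i\times\{-1,1\}^r$ that saturates $F_i$. The bipartite matching polytope is integral, so some injection of $F_i$ into $A_i\times\{-1,1\}^r$ has no larger average cost. Averaging with the weights $\pi_i$ and using \eqref{eq:close} bounds the distortion, and (b) bounds the distance. The images of different fibres are disjoint whenever that distance bound is positive. If it is not positive, the identity map satisfies the claim.
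\end{poc}

For $\gamma>3/2$, let $B_1$ be uniform on $[-w,w]$, where $w=3(d+10\sqrt{k\ln M})/k=(6+o(1))t/k$. Then
\[
\tfrac12\E|B_1-B_2|=w/3,\qquad \tfrac12\E|B_1|=w/4,\qquad \E K(B_1)=(1+o(1))w^2/6.
\]
Claim~\ref{cl:match} gives an FCC with distortion at most $(3/2+o(1))t$ and redundancy at most $(6/\ln2+o(1))t^2/k$.

For $0<\gamma\le3/2$, fix a small $\varepsilon>0$. Let $B_1$ equal $2(1-\varepsilon)\gamma t/(\varepsilon k)$ with probability $\varepsilon$, and $0$ otherwise. For large $k$, Claim~\ref{cl:match} gives distortion at most $\gamma t$, redundancy $O(t^2/(\varepsilon k))$, and distance at least $2(1-\varepsilon)^2\gamma t-o(t)$. If $\gamma>1$ and $\varepsilon$ is small enough, this is already an FCC.

If $\gamma\le1$, the missing distance is $d_0=2(1-(1-\varepsilon)^2\gamma)t+o(t)$. Since $\log M=o(t)$, the Gilbert--Varshamov bound provides $M$ words of length $(2+o(1))d_0$ at mutual distance at least $d_0$. Append the $i$th of them to the codewords of $F_i$. Letting $\varepsilon\to0$ slowly gives redundancy $4(1-\gamma)t+o(t)$. For $\gamma=0$, append such words to the unchanged messages.\qed

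\section{Concluding remarks}\label{sec:end}
We have determined the asymptotically optimal length of a binary FCC, not necessarily systematic, for every function with $2^{o(k)}$ values. The following cases remain open.

First, when $t=O(\sqrt{k\log M})$, Theorem~\ref{thm:main} shows that $\rho_f(k,t)=O(\log M)$ but does not give its leading term. When $\log M$ and $t$ are both linear in $k$, the error term is linear too. A complete solution in that range would include the asymptotic rate of ordinary binary codes.

Second, our results on exactly systematic codes are limited to the case $\gamma=0$ of Theorem~\ref{thm:near}. In general $r_f(k,t)$ depends on the geometry of the fibres as well as on their sizes, and we have no formula for it.

Third, the coupling in Section~\ref{sec:lower} is specific to bits. Over three or more symbols, several distributions need not have a joint coupling that is optimal for every pair.

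\begin{ques}
Does Theorem~\ref{thm:main} hold over larger alphabets, with $|B_i-B_j|/2$ replaced by total variation distance?
\end{ques}

\end{document}
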